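\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Ex}{Example}
\newtheorem{Quest}[Ex]{Question}
\newtheorem{Prop}[Ex]{Proposition}
\newtheorem{Th}[Ex]{Theorem}
\newtheorem{Lemma}[Ex]{Lemma}
\newtheorem{Def}[Ex]{Definition}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cf}{\operatorname{cf}}

\title{Whyburn function spaces of uncountable tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct in ZFC a separable pseudocompact group $X$ of weight $\aleph_1$ which is not Lindel\"of, although $C_p(X)$ is Whyburn. Thus a Whyburn function space need not have countable tightness, and this answers a question of Tkachuk and Yaschenko. In fact, the tightness of such a space can be any successor cardinal or any cardinal of countable cofinality, and there are examples in which $X$ is countably compact or linearly Lindel\"of. We also obtain, again in ZFC, spaces $X$ and $Y$ such that $C_p(X)^\omega$ and $C_p(Y)^\omega$ are Whyburn while $C_p(X)\times C_p(Y)$ is not.
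\end{abstract}

\section{Introduction}

Throughout the paper, space means Tychonoff space. Our terminology follows \cite{E} and \cite{A}. In particular, $C_p(X)$ is the space of continuous real functions on $X$ with the topology of pointwise convergence, while $t$ and $l$ stand for the tightness and the Lindel\"of number.

A space $Z$ is \emph{Whyburn} if, whenever $A\subseteq Z$ and $z\in\overline A\setminus A$, some $F\subseteq A$ satisfies $\overline F\setminus F=\{z\}$. The older literature calls these spaces AP. The property is hereditary and holds in every Fr\'echet space. Conversely, countably compact Whyburn spaces are Fr\'echet \cite{TY}. On the other hand, Pelant, Tkachenko, Tkachuk and Wilson \cite{PTTW} found a pseudocompact Whyburn space of uncountable tightness.

In function spaces the property is closely tied to covering properties of the domain. Bella and Yaschenko \cite{BY} proved that $C_p(X)$ is Whyburn for every $\sigma$-compact $X$. Tkachuk and Yaschenko \cite{TY} proved that if $X$ is paracompact and $C_p(X)$ is Whyburn, then $X$ has the Menger property (called Hurewicz in their paper), so that $X$ is Lindel\"of. The same paper raises the following problem: \emph{if $C_p(X)$ is Whyburn, must it have countable tightness?} By the Arhangel'skii--Pytkeev theorem \cite[II.1.1]{A},
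\[
t(C_p(X))=\sup_n l(X^n),
\]
so the problem asks whether all finite powers of $X$ must be Lindel\"of. To our knowledge no counterexample was known, even consistently.

We show that the answer is negative in ZFC. A counterexample is the subspace of the Cantor cube $2^{\omega_1\times\omega}$ formed by the sets in which all but finitely many rows are countable (Example~\ref{main}). This space is not Lindel\"of, so paracompactness cannot be dropped from the theorem of Tkachuk and Yaschenko.

Our argument builds on two earlier ideas. As in \cite{BY}, the set $F$ is a union of countably many closed pieces, taken in smaller and smaller neighbourhoods of its limit. In our case the pieces cannot all be countable. We obtain them from a decomposition of the function space over a Cantor cube, in the spirit of the theorem of Marciszewski and Pol \cite{MP} that $C_p(K)$ has a $\sigma$-discrete network for every separable dyadic compact space $K$. Neither of these results is used in the proofs.

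\section{A Whyburn function space which is not countably tight}

The aim of this section is to prove a sufficient condition for $C_p(X)$ to be Whyburn which does not force $X$ to be Lindel\"of, and to draw several examples from it.

We identify the Cantor cube $2^I$ with the power set of the infinite set $I$. It is a compact group under symmetric difference, and every ideal on $I$ is a subgroup. If $y\subseteq I$, then $2^y$ is the compact subspace of all subsets of $y$. Let $p_\alpha$ denote the $\alpha$-th coordinate function. When $X$ is an ideal on $I$ and $J\subseteq I$, we have in $C_p(X)$
\begin{equation}\label{coord}
0\in\overline{\{p_\alpha:\alpha\in J\}}\quad\Longleftrightarrow\quad J\notin X.
\end{equation}
Indeed, if $J\in X$, then all these functions equal $1$ at the point $J$. If $J\notin X$, then any finitely many members of $X$ omit a common element of $J$.

It is therefore easy to make the tightness uncountable by choosing a suitable ideal. However, the most obvious choices destroy the Whyburn property. The device of adding small constants, used in the next proof, comes from \cite{TY}.

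\begin{Ex}\label{sigma}
If $X$ is a proper $\sigma$-ideal on $I$ containing the singletons, then $C_p(X)$ is not Whyburn.
\end{Ex}
\begin{proof}
Let $A=\{p_\alpha+1/n:\alpha\in I,\ n\ge1\}$. This set contains no constant function, and $0\in\overline A$ by \eqref{coord}. Suppose that $F\subseteq A$ and $0\in\overline F$, and put $J_n=\{\alpha:p_\alpha+1/n\in F\}$. If every $J_n$ were in $X$, their union would be a point of $X$ at which all members of $F$ exceed $1$. Hence some $J_n$ is not in $X$. By \eqref{coord}, both $0$ and $1/n$ belong to $\overline F\setminus F$.
\end{proof}

We now fix the setting for our positive results. A \emph{ring} is a nonempty family of sets closed under finite unions and differences. Until the end of the proof of Theorem~\ref{crit} we assume that
\begin{equation}\label{setting}
\B\subseteq X\subseteq 2^I,\quad\text{where $\B$ is a ring containing all countable subsets of $I$.}
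\end{equation}
By the factorization lemma \cite[0.2.3]{A}, a continuous real function on a dense subspace of $2^I$ factors continuously through the projection of that subspace to some countable face. Since $X$ projects onto every countable face, each continuous real function on $X$ has a unique continuous extension to $2^I$. In particular, $X$ is pseudocompact.

It costs nothing to treat the countable power of $C_p(X)$. Let $E=\mathbb R^\omega$ and put $|v|=\max_k\min\{2^{-k},|v_k|\}$ for $v\in E$, so that $|v-w|$ is a compatible metric. Fix a countable dense set $E_0\subseteq E$. We regard $C_p(X)^\omega$ as the group of all continuous maps $f\colon2^I\to E$, with the topology of pointwise convergence \emph{on $X$}. We write $\|f\|=\sup\{|f(x)|:x\in2^I\}$.

\begin{Def}
A \emph{pattern} is a tuple $\pi=(b_0,\dots,b_{k-1};\varphi)$, where the $b_i$ are pairwise disjoint members of $\B$ and $\varphi\colon2^k\to E_0$. For $s\in\prod_{i<k}b_i$ put
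\[
\varphi_s(x)=\varphi\big(p_{s_0}(x),\dots,p_{s_{k-1}}(x)\big).
\]
Given $\delta>0$, we denote by $C(\pi,\delta)$ the set of all $f\in C_p(X)^\omega$ such that $\|f-\varphi_s\|\le\delta$ for some $s\in\prod_{i<k}b_i$.
\end{Def}

\begin{Lemma}\label{closed}
Let $D\subseteq C(\pi,\delta)$, and suppose that $\|f-f'\|>5\delta$ for all distinct $f,f'\in D$. Then $D$ has no accumulation point in $C_p(X)^\omega$.
\end{Lemma}
\begin{proof}
Otherwise some free ultrafilter $\U$ on $D$ converges to a map $g\in C_p(X)^\omega$. Let $\pi=(b_0,\dots,b_{k-1};\varphi)$, and for $f\in D$ choose $s(f)$ with $\|f-\varphi_{s(f)}\|\le\delta$. Let $P$ be the set of those $i<k$ for which $s_i(f)$ takes a constant value $\alpha_i$ on a member of $\U$.

Since $g$ is uniformly continuous on $2^I$, there is a finite $J\subseteq I$ such that $|g(x)-g(y)|\le\delta$ whenever $x\cap J=y\cap J$. The set
\[
D'=\{f\in D: s_i(f)=\alpha_i\text{ for }i\in P\text{ and }s_i(f)\notin J\text{ for }i\notin P\}
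\]
belongs to $\U$. For $t\in2^k$ define
\[
x_t=\{\alpha_i:i\in P,\ t_i=1\}\cup\bigcup\{b_i\setminus J:i\notin P,\ t_i=1\}.
\]
Then $x_t\in\B\subseteq X$. As the $b_i$ are disjoint, $\varphi_{s(f)}(x_t)=\varphi(t)$ for all $f\in D'$. Passing to the limit along $\U$ gives $|g(x_t)-\varphi(t)|\le\delta$. If $t$ and $t'$ agree on $P$, then $x_t\cap J=x_{t'}\cap J$, and consequently $|\varphi(t)-\varphi(t')|\le3\delta$.

Now take distinct $f,f'\in D'$. The tuples $s(f)$ and $s(f')$ agree on $P$, so the last inequality yields $\|\varphi_{s(f)}-\varphi_{s(f')}\|\le3\delta$. Hence $\|f-f'\|\le5\delta$, a contradiction.
\end{proof}

Let us say that a family of sets \emph{separates} $J$ if any finitely many distinct points of $J$ can be placed, one in each, in pairwise disjoint members of the family. Observe that if $\lambda$ is infinite and $|J|\le2^\lambda$, then $J$ is separated by at most $\lambda$ of its subsets: embed $J$ in the Cantor cube of weight $\lambda$ and take the traces of the clopen sets. Recall also that a space is \emph{initially $\lambda$-compact} if each of its open covers of size at most $\lambda$ has a finite subcover.

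\begin{Th}\label{crit}
Let $\B$ and $X$ be as in \eqref{setting}, and let $X$ be the union of an increasing sequence $\{X_n:n\ge1\}$. Suppose that for every $n$ there are infinite cardinals $\lambda_n$ and $\theta_n$ such that:
\begin{enumerate}
\item[(a)] the power $X_n^n$ is initially $\lambda_n$-compact and $l(X_n^n)\le\theta_n$;
\item[(b)] every subset of $I$ of size at most $\theta_n$ is separated by a subfamily of $\B$ of size at most $\lambda_n$.
\end{enumerate}
Then $C_p(X)^\omega$, and hence $C_p(X)$, is Whyburn.
\end{Th}
\begin{proof}
By homogeneity it is enough to consider a set $A\subseteq C_p(X)^\omega$ with $0\in\overline A\setminus A$. We shall find $F\subseteq A$ whose only accumulation point is $0$.

By recursion on $n\ge1$ we choose a finite set $\Pi_n$ of patterns and a set $F_n\subseteq A$. Let $\R_n$ denote the ring generated by the sets occurring in the patterns from $\Pi_1\cup\dots\cup\Pi_{n-1}$, with $\R_1=\{\emptyset\}$. This is a finite subfamily of $\B$, and so a finite set of points of $X$. We require the following:
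\begin{enumerate}
\item[(i)] $F_n\subseteq\bigcup\{C(\pi,1/n):\pi\in\Pi_n\}$;
\item[(ii)] $|f(x)|<1/n$ for all $f\in F_n$ and $x\in\R_n$;
\item[(iii)] $F_n$ has no accumulation point;
\item[(iv)] for all $x_1,\dots,x_n\in X_n$ there is $f\in F_n$ with $|f(x_i)|<6/n$ for every $i$.
\end{enumerate}

At stage $n$, put $W_f=\{x\in X:|f(x)|<1/n\}$. Since $0\in\overline A$, the open sets $W_f^n$ with $f\in A$ and $\R_n\subseteq W_f$ cover $X^n$. By (a) there is $A_n\subseteq A$ of size at most $\theta_n$ such that $\R_n\subseteq W_f$ for all $f\in A_n$ and $\{W_f^n:f\in A_n\}$ covers $X_n^n$.

By uniform continuity, each $f\in A_n$ is within distance $1/n$ of an $E_0$-valued map which depends on finitely many coordinates. Altogether at most $\theta_n$ coordinates are involved. By (b), they are separated by a subfamily of $\B$ of size at most $\lambda_n$. Let $\Pi$ be the set of all patterns whose sets are taken from this subfamily. Then $|\Pi|\le\lambda_n$, and each $f\in A_n$ lies in $C(\pi,1/n)$ for some $\pi\in\Pi$. Therefore the open sets
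\[
O_\pi=\bigcup\{W_f^n:f\in A_n\cap C(\pi,1/n)\},\qquad\pi\in\Pi,
\]
cover $X_n^n$. By (a) again, there is a finite $\Pi_n\subseteq\Pi$ such that $\{O_\pi:\pi\in\Pi_n\}$ covers $X_n^n$.

For $\pi\in\Pi_n$, let $D_\pi$ be a maximal subset of $A_n\cap C(\pi,1/n)$ in which distinct elements have distance greater than $5/n$. Put $F_n=\bigcup\{D_\pi:\pi\in\Pi_n\}$. Conditions (i) and (ii) are clear, and (iii) follows from Lemma~\ref{closed}. To check (iv), take $\pi\in\Pi_n$ and $f'\in A_n\cap C(\pi,1/n)$ with $x_1,\dots,x_n\in W_{f'}$. By maximality some $f\in D_\pi$ satisfies $\|f-f'\|\le5/n$, and this $f$ is as required.

Let $F=\bigcup_nF_n$ and $\R=\bigcup_n\R_n$. By (iv) we have $0\in\overline F$. Suppose that $g$ is any accumulation point of $F$, and let $\U$ be a free ultrafilter on $F$ converging to $g$. For $f\in F$ choose $n(f)$ with $f\in F_{n(f)}$. By (i), we may also choose a tuple $s(f)$ witnessing that $f\in C(\pi,1/n(f))$ for some $\pi\in\Pi_{n(f)}$. By (iii) no $F_n$ belongs to $\U$, so $n(f)$ tends to infinity along $\U$. Now (ii) shows that
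\begin{equation}\label{vanish}
g(r)=0\quad\text{for every }r\in\R.
\end{equation}

Let $P$ be the set of all $\alpha\in I$ such that $\{f:\alpha\text{ occurs in }s(f)\}\in\U$. If $x\subseteq I$ is finite, then for $\U$-almost all $f$ no element of $x\setminus P$ occurs in $s(f)$. For such $f$ we have $|f(x)-f(x\cap P)|\le2/n(f)$. Since $x$ and $x\cap P$ are points of $X$, it follows that $g(x)=g(x\cap P)$. The finite sets are dense in $2^I$, so
\begin{equation}\label{depend}
g(x)=g(x\cap P)\quad\text{for every }x\in2^I.
\end{equation}

Finally, any finitely many distinct points of $P$ occur together in some $s(f)$, and so they lie in pairwise disjoint members of $\R$. As $\R$ is a ring, the set $\{r\cap P:r\in\R\}$ is dense in $2^P$. By \eqref{vanish} and \eqref{depend}, $g$ vanishes on this set, and hence on $2^P$. One more application of \eqref{depend} gives $g=0$.
\end{proof}

To verify condition (a) we shall use the following remark. Suppose that an ideal $Y$ on $I$ is closed under unions of $\lambda$ members. Then any $\lambda$ points of $Y^n$ lie in a compact subset of $Y^n$ of the form $(2^y)^n$. It follows that $Y^n$ is initially $\lambda$-compact. For, given an open cover of size at most $\lambda$ with no finite subcover, we could pick a point outside the union of each finite subfamily, and no compact set would contain all the chosen points.

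We can now give the promised counterexample.

\begin{Ex}\label{main}
There is a separable pseudocompact non-Lindel\"of group $X$ of weight $\aleph_1$ such that $C_p(X)^\omega$ is Whyburn and $t(C_p(X))=\aleph_1$.
\end{Ex}
\begin{proof}
Let $I=\omega_1\times\omega$ and
\[
X_n=\{x\subseteq I: x\cap(\omega_1\times\{m\})\text{ is countable for every }m\ge n\}.
\]
Put $X=\bigcup_nX_n$ and $\B=X$. Then $X$ is a proper ideal containing the countable sets. Each $X_n$ is a $\sigma$-ideal, so $X_n^n$ is countably compact.

Since $\aleph_1\le\cc$, every row $\omega_1\times\{m\}$ is separated by countably many of its subsets, and all these subsets belong to $X$. Taken together, they form a countable family which separates $I$. Thus Theorem~\ref{crit} applies with $\lambda_n=\aleph_0$ and $\theta_n=\aleph_1$. The ring generated by this family is a countable dense subset of $X$.

A Lindel\"of pseudocompact space is compact, and $X$ is a proper dense subspace of $2^I$. So $X$ is not Lindel\"of. As $w(X)=\aleph_1$, the Arhangel'skii--Pytkeev theorem gives $t(C_p(X))=\aleph_1$.
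\end{proof}

The extra parameter $\theta_n$ in Theorem~\ref{crit} allows us to handle singular cardinals as well.

\begin{Prop}\label{sing}
Let $\mu$ be an uncountable cardinal, let $|I|\ge\mu$, and let $X=[I]^{<\mu}$. Then $C_p(X)$ is Whyburn if and only if $\cf\mu=\omega$. In this case $C_p(X)^\omega$ is Whyburn too.
\end{Prop}
\begin{proof}
If $\cf\mu>\omega$, then Example~\ref{sigma} applies. Otherwise, let $\{\lambda_n:n\ge1\}$ be an increasing sequence of infinite cardinals cofinal in $\mu$. Put $X_n=[I]^{\le\lambda_n}$, $\theta_n=\lambda_n^+$ and $\B=X$. Condition (b) holds because $\theta_n<\mu$ and $\theta_n\le2^{\lambda_n}$. By the above remark, $X_n^n$ is initially $\lambda_n$-compact. Since $X_n^n$ is homeomorphic to $X_n$, it remains to prove that $l([I]^{\le\lambda})\le\lambda^+$ for every infinite $\lambda$.

Let $\W$ be a cover of $[I]^{\le\lambda}$ by basic open subsets of $2^I$. Define an increasing chain $\{J_\xi:\xi<\lambda^+\}$ in $[I]^{\le\lambda}$, starting from $\emptyset$ and taking unions at limit stages. Given $J_\xi$, choose a finite $\W_\xi\subseteq\W$ covering $2^{J_\xi}$. Obtain $J_{\xi+1}$ by adding to $J_\xi$ the coordinates on which the members of $\W_\xi$ depend.

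Let $J=\bigcup_\xi J_\xi$. If $|x|\le\lambda$, then $x\cap J\subseteq J_\xi$ for some $\xi$, so $x\cap J$ belongs to some $W\in\W_\xi$. As $W$ depends only on coordinates in $J$, also $x\in W$. Thus $\bigcup_\xi\W_\xi$ is a subcover.
\end{proof}

For $\mu=|I|=\aleph_\omega$, the space $X$ is the linearly Lindel\"of non-Lindel\"of group of Buzyakova and Gryzlov (see \cite{AB}). So the problem has a negative answer even for spaces in which every increasing open cover has a countable subcover.

\begin{Th}
Let $\kappa$ be an uncountable cardinal which either is not a strong limit or has countable cofinality. Then there is a pseudocompact group $X$ of weight $\kappa$ such that $C_p(X)^\omega$ is Whyburn and $t(C_p(X))=\kappa$.
\end{Th}
\begin{proof}
We shall find $X$ as an ideal on a set of size $\kappa$, so the inequality $t(C_p(X))\le\kappa$ will be automatic. If $\cf\kappa=\omega$, take $X=[\kappa]^{<\kappa}$ and use Proposition~\ref{sing} together with \eqref{coord}.

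Suppose now that $\lambda<\kappa\le2^\lambda$, and let $S$ be the set of successor cardinals $\nu$ with $\lambda<\nu\le\kappa$. Let $M$ be the union of pairwise disjoint sets $M_\nu$, for $\nu\in S$, with $|M_\nu|=\nu$. Put $I=M\times\omega$ and
\[
X_n=\{x\subseteq I:|x\cap(M_\nu\times\{m\})|<\nu\text{ for all }\nu\in S\text{ and }m\ge n\},
\]
and let $\B=X=\bigcup_nX_n$. Each $X_n$ is an ideal closed under unions of $\lambda$ members. Each row $M\times\{m\}$ belongs to $X$ and is separated by $\lambda$ of its subsets. So Theorem~\ref{crit} applies with $\lambda_n=\lambda$ and $\theta_n=\kappa$.

For $\nu\in S$, the set $M_\nu\times\omega$ is not in $X$, while all its subsets of size less than $\nu$ are. By \eqref{coord} we get $t(C_p(X))\ge\sup S=\kappa$.
\end{proof}

The domain can also be made countably compact. Let $I$ be the Cantor set, and let $\B_0$ consist of the subsets of $I$ which differ from a clopen set by a countable set. Then $\B_0$ is a ring of cardinality $\cc$ containing the countable sets, and its countable subfamily of clopen sets separates $I$.

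\begin{Ex}
There is a separable countably compact non-Lindel\"of group $G$ such that $C_p(G)^\omega$ is Whyburn.
\end{Ex}
\begin{proof}
Fix a free ultrafilter $u$ on $\omega$, and let $G$ be the closure of $\B_0$ in $2^I$ under $u$-limits of sequences. This closure is reached in $\omega_1$ steps, each of which gives a subgroup of size $\cc$. Every sequence in $G^n$ has its $u$-limit in $G^n$, so $G^n$ is countably compact. Apply Theorem~\ref{crit} with $\B=\B_0$, $X_n=G$, $\lambda_n=\aleph_0$ and $\theta_n=\cc$. The clopen subsets of $I$ form a countable dense subset of $G$. Being a proper dense subgroup of $2^I$, the group $G$ is not compact, and hence not Lindel\"of.
\end{proof}

Our examples leave open whether normality can replace paracompactness in the theorem of Tkachuk and Yaschenko.

\begin{Quest}
Is there in ZFC a normal non-Lindel\"of space $X$ such that $C_p(X)$ is Whyburn?
\end{Quest}

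\section{Products of Whyburn function spaces}

Todor\v cevi\'c \cite{T} constructed in ZFC two Fr\'echet function spaces whose product has uncountable tightness. As we have just seen, uncountable tightness does not by itself rule out the Whyburn property. The next lemma gives a condition which does. We then combine it with Theorem~\ref{crit} to show that the property is not productive for function spaces.

Recall that a family of subsets of $Z$ is an \emph{$\omega$-cover} if every finite subset of $Z$ is contained in one of its members.

\begin{Lemma}\label{neg}
Let $X$ and $Y$ be zero-dimensional spaces of cardinality at most $\cc$. Suppose that $X\times Y$ has a closed discrete subset $\Delta$ of size $\cc$ on which both projections are one-to-one. Then $C_p(X)\times C_p(Y)$ is not Whyburn.
\end{Lemma}
\begin{proof}
Let $Z=X\oplus Y$, so that $C_p(X)\times C_p(Y)=C_p(Z)$. The family $\D=\{\{x,y\}:(x,y)\in\Delta\}$ consists of $\cc$ pairwise disjoint subsets of $Z$. We first prove that
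\begin{equation}\label{nbd}
\begin{gathered}
\text{every finite $t\subseteq Z$ has a clopen neighbourhood $U$ such that}\\
\text{each member of $\D$ contained in $U$ is contained in $t$.}
\end{gathered}
\end{equation}
For $x\in t\cap X$ and $y\in t\cap Y$, choose a clopen neighbourhood $U_{xy}\times V_{xy}$ of $(x,y)$ which misses $\Delta\setminus\{(x,y)\}$. Then $U=\bigcup_x\bigcap_yU_{xy}\cup\bigcup_y\bigcap_xV_{xy}$ works, where empty intersections are taken in $X$ and in $Y$ respectively.

Let $\{(s^\xi_n)_{n\ge1}:\xi<\cc\}$ list all sequences of finite subsets of $Z$. By recursion choose distinct sets $d_\xi\in\D$, for $\xi<\cc$, so that $d_\xi$ misses $\bigcup\{s^\eta_n:\eta\le\xi,\ n\ge1\}$. This is possible because that union has size less than $\cc$. Note that if $d_\eta$ meets $s^\xi_n$, then $\eta<\xi$. Let $\U_n$ be the family of all nonempty proper clopen sets $U\subseteq Z$ such that
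\[
d_\xi\subseteq U\ \Longrightarrow\ s^\xi_n\subseteq U\qquad\text{for every }\xi<\cc.
\]

We claim that each $\U_n$ is an $\omega$-cover. Given a nonempty finite $t\subseteq Z$, consider the tree of all finite sequences $(\xi_0,\dots,\xi_m)$ such that $d_{\xi_0}$ meets $t$ and $d_{\xi_{i+1}}$ meets $s^{\xi_i}_n$ for $i<m$. This tree is finitely branching and its sequences are strictly decreasing, so it is finite by K\"onig's lemma. Let $t'$ be the union of $t$ with the sets $s^\xi_n$, where $\xi$ ranges over the ordinals occurring in the tree. Then $t'$ is finite, and $s^\xi_n\subseteq t'$ whenever $d_\xi$ meets $t'$. The neighbourhood of $t'$ given by \eqref{nbd} therefore belongs to $\U_n$, which proves the claim.

For $U\in\U_n$, let $f_{U,n}$ be equal to $1/n$ on $U$ and to $1+1/n$ outside $U$. The set $A$ of all these functions contains no constant, and $0\in\overline A$ by the claim. Suppose that $F\subseteq A$ and $0\in\overline F$, and put $\mathcal V_n=\{U\in\U_n:f_{U,n}\in F\}$.

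Assume that no $\mathcal V_n$ is an $\omega$-cover. Then there is $\xi<\cc$ such that, for every $n$, no member of $\mathcal V_n$ contains $s^\xi_n$. But some $f_{U,n}\in F$ is less than $1$ on $d_\xi$. This means that $d_\xi\subseteq U$, and hence $s^\xi_n\subseteq U$, a contradiction. So some $\mathcal V_n$ is an $\omega$-cover, and both $0$ and $1/n$ belong to $\overline F\setminus F$.
\end{proof}

The closed discrete set will be found on the diagonal, by the classical method of Nov\'ak \cite{N} and Frol\'\i k \cite{F}. We include the argument, since we need control of the cardinalities.

\begin{Lemma}\label{novak}
There are subspaces $X'$ and $Y'$ of $\beta\omega$, of cardinality $\cc$, such that all finite powers of $X'$ and of $Y'$ are countably compact and $X'\cap Y'$ is a discrete space of cardinality $\cc$.
\end{Lemma}
\begin{proof}
An almost disjoint family of size $\cc$ gives a discrete subspace $D\subseteq\beta\omega$ of size $\cc$. Suppose that $M,N\subseteq\beta\omega$ have size $\cc$ and $M\cap N=D$. Every sequence in $M^k$ has a subsequence each of whose coordinates is either constant or one-to-one with discrete range. Disjoint subsets of a countable discrete subspace of $\beta\omega$ have disjoint closures. So, for a coordinate of the second kind, distinct ultrafilters on $\omega$ give distinct limits. As there are $2^\cc$ free ultrafilters, one of them sends all coordinates of the second kind to points outside $N$.

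By adding these limits for all $k$ and all sequences, we obtain $M'\supseteq M$ of size $\cc$ such that $M'\cap N=D$ and every sequence in $M^k$ has a cluster point in $(M')^k$. Start with $M=N=D$, and apply this operation to the two sets alternately, $\omega_1$ times, taking unions at limit stages. The resulting sets are as required.
\end{proof}

\begin{Th}
There are separable pseudocompact spaces $X$ and $Y$ such that $C_p(X)^\omega$ and $C_p(Y)^\omega$ are Whyburn, but $C_p(X)\times C_p(Y)$ is not.
\end{Th}
\begin{proof}
Let $I$ be the Cantor set and let $\B_0$ be the ring defined in the previous section. Split $I$ into two nonempty clopen sets $I_0$ and $I_1$, and fix an uncountable closed nowhere dense set $N\subseteq I_0$. No clopen set differs from $N$ by a countable set, so $H=\{x\subseteq I:x\cap I_0=N\}$ is disjoint from $\B_0$. Since $H$ is a Cantor cube of weight $\cc$, it contains a copy $L$ of $\beta\omega$. Take $X',Y'\subseteq L$ as in Lemma~\ref{novak}, and put
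\[
X=\B_0\cup X',\qquad Y=\B_0\cup Y'.
\]
These spaces are separable and pseudocompact, and have cardinality $\cc$.

The group $\B_0$ is a countable union of cosets of $[I]^{\le\omega}$. Let $X_n$ be the union of $X'$ with the first $n$ of these cosets. Every countable subset of a coset lies in a compact subset of that coset. Hence a product of finitely many cosets with a finite power of $X'$ is countably compact, and $X_n^n$ is a finite union of such products. By Theorem~\ref{crit}, with $\B=\B_0$, $\lambda_n=\aleph_0$ and $\theta_n=\cc$, the space $C_p(X)^\omega$ is Whyburn. The same argument applies to $Y$.

On the other hand, $X\cap L=X'$ and $Y\cap L=Y'$. So the diagonal of $L$, which is closed in $2^I\times2^I$, meets $X\times Y$ exactly in $\Delta=\{(d,d):d\in X'\cap Y'\}$. Thus $\Delta$ is a closed discrete subset of $X\times Y$ of size $\cc$, and Lemma~\ref{neg} completes the proof.
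\end{proof}

Theorem~\ref{crit} always yields the Whyburn property of the whole countable power, so the following question would need another method.

\begin{Quest}
If $C_p(X)$ is Whyburn, must $C_p(X)\times C_p(X)$ be Whyburn?
\end{Quest}

\begin{thebibliography}{10}

\bibitem{A} A.~V. Arhangel'skii, \emph{Topological Function Spaces}, Kluwer, Dordrecht, 1992.

\bibitem{AB} A.~V. Arhangel'skii and R.~Z. Buzyakova, Convergence in compacta and linear Lindel\"ofness, \emph{Comment. Math. Univ. Carolin.} 39 (1998), 159--166.

\bibitem{BY} A.~Bella and I.~V. Yaschenko, On AP and WAP spaces, \emph{Comment. Math. Univ. Carolin.} 40 (1999), 531--536.

\bibitem{E} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{F} Z.~Frol\'\i k, Sums of ultrafilters, \emph{Bull. Amer. Math. Soc.} 73 (1967), 87--91.

\bibitem{MP} W.~Marciszewski and R.~Pol, On Banach spaces whose norm-open sets are $F_\sigma$-sets in the weak topology, \emph{J. Math. Anal. Appl.} 350 (2009), 708--722.

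\bibitem{N} J.~Nov\'ak, On the Cartesian product of two compact spaces, \emph{Fund. Math.} 40 (1953), 106--112.

\bibitem{PTTW} J.~Pelant, M.~G. Tkachenko, V.~V. Tkachuk and R.~G. Wilson, Pseudocompact Whyburn spaces need not be Fr\'echet, \emph{Proc. Amer. Math. Soc.} 131 (2003), 3257--3265.

\bibitem{TY} V.~V. Tkachuk and I.~V. Yaschenko, Almost closed sets and topologies they determine, \emph{Comment. Math. Univ. Carolin.} 42 (2001), 395--405.

\bibitem{T} S.~Todor\v cevi\'c, Some applications of $S$ and $L$ combinatorics, \emph{Ann. New York Acad. Sci.} 705 (1993), 130--167.

\end{thebibliography}

\end{document}
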